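\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Short Proof for Commutative Orbit-Closure Determination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a variety and a number $s$, one may ask whether the variety is the Zariski closure of the orbit of some vector under $s$ commuting invertible matrices. Ait El Manssour, Kenison, Shirmohammadi, Varonka and Worrell placed this problem in polynomial space by bringing the matrices to a normal form and enumerating lattices of multiplicative relations.

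We give a short proof of their theorem, with the same time and space bounds, that uses neither normal forms nor lattices. The unknown group can be taken to consist of the invertible matrices in an affine subspace that send the vector into the variety. Its number of generators can be read off from its $n$th powers and its unipotent elements. A single first-order sentence over the reals then decides the problem.
\end{abstract}

\section{Introduction}

\subsection{Orbits and their Closures}

Write $\K=\overline{\mathbb Q}$. A group $G\le \GL_d(\K)$ and a vector $v\in\K^d$ determine the \emph{orbit} $Gv=\{gv:g\in G\}$. The \emph{orbit closure} $\overline{Gv}$ is the smallest variety containing it. In program analysis, the generators of $G$ are the updates of a linear loop, $v$ is the initial state, and the equations of $\overline{Gv}$ are the polynomial invariants of the loop. Loop synthesis starts from the equations and looks for the updates and the initial state.

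\subsection{Determination Problems}

An algebraic group is \emph{$s$-generated} if it has a Zariski-dense subgroup generated by at most $s$ elements. Ait El Manssour, Kenison, Shirmohammadi, Varonka and Worrell~\cite{AKSVW} studied the following problems for commutative matrices, with parameters $(s,d,m,b)$.
\begin{itemize}
\item \textbf{Orbit-closure Determination.} The input is a number $s$ and polynomials $P_1,\dots,P_m\in\mathbb Q[x_1,\dots,x_d]$ of degree at most $b$, with zero set $Z\subseteq\K^d$. Is $Z=\overline{Gv}$ for some $v\in\K^d$ and some $s$-generated commutative algebraic group $G\le\GL_d(\K)$? Equivalently, is $Z=\overline{\langle M_1,\dots,M_s\rangle v}$ for some $v$ and some commuting $M_1,\dots,M_s\in\GL_d(\K)$?
\item \textbf{Group Determination.} Here the $m$ polynomials are in the entries of a $d\times d$ matrix. Is their zero set in $\GL_d(\K)$ an $s$-generated commutative algebraic group?
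\end{itemize}
Our aim is a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem~2]{AKSVW}}]\label{thm:main}
For commutative matrices, orbit-closure determination with parameters $(s,d,m,b)$ is decidable in time $(mb)^{\poly(d)}$, and in space $(d\log b)^{O(1)}$.
\end{theorem}

We take $b\ge2$ and read these bounds as in~\cite{AKSVW}, where the coefficient bit-size $\tau$ and the space needed to address the input are suppressed. Written in full, they are time $\tau^{O(1)}(mb)^{\poly(d)}$ and work space $(d+\log(bm\tau))^{O(1)}$. Note that $m\le(b+1)^d$ unless the $P_j$ are linearly dependent. In both papers the two bounds are inherited from the decision procedures for the reals (Fact~\ref{fact:reals}).

\subsection{Overview of the Main Result}

The difficulty is that the closure of $\langle M_1,\dots,M_s\rangle$ depends on the multiplicative relations among the eigenvalues, and so is not first-order definable from the $M_i$. We avoid it in two steps.
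\begin{enumerate}
\item We quantify over the closed group itself. With $Z$ at hand, this group is described by $v$ and an affine space $L$ of matrices: it can be taken to be
\begin{equation}\label{eq:slice}
G(L,v)=\{x\in L:\ \det x\neq0,\ xv\in Z\}.
\end{equation}
This is Lemma~\ref{lem:slice}.
\item The equations in~\eqref{eq:slice} have degree at most $b$, so the group has at most $b^{d^2}$ components. Given a bound on the number of components, being $s$-generated is a first-order property. This is Lemma~\ref{lem:test}.
\end{enumerate}

\noindent\textbf{Relation to Earlier Work.}
The only earlier proof of Theorem~\ref{thm:main} that we know is in~\cite[Section~4]{AKSVW}. It constructs a simultaneous block-triangular form in which $v$ is a $0$--$1$ vector. It then bounds the degree of the diagonal part of the group by a blockwise limit argument, converts this into a bound on a lattice of exponents, and searches through the $0$--$1$ patterns and the lattices, testing elementary divisors. None of these steps occurs below. The only tool we add is B\'ezout's inequality.

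From~\cite{AKSVW} we keep the reduction to the theory of the reals, the use of Euclidean approximation to express density, and the splitting into semisimple and unipotent parts. The equivalence of (i) and (ii) in Lemma~\ref{lem:test} is a coordinate-free form of their generation criteria, and we prove it afresh. That one rational matrix generates a torus appears in Galuppi and Stanojkovski~\cite[Proposition~14]{GS}. Lemma~\ref{lem:slice} rests on a classical idea: a cyclic module of a commutative group can be identified with the algebra that the group spans. See Knop and Lange~\cite{KL}, Hassett and Tschinkel~\cite{HT}, and Arzhantsev~\cite[Proposition~4]{Arz}. Our contribution is to combine the description~\eqref{eq:slice} with the first-order test in Lemma~\ref{lem:test}(iii).

\subsection{Outline and Structure}

Section~\ref{sec:primer} states the four standard facts that we use. Section~\ref{sec:gen} gives the generation test. Section~\ref{sec:orbit} proves Theorem~\ref{thm:main} and deduces the bounds for group determination.

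\section{Primer on Algebraic Geometry}\label{sec:primer}

Topological terms refer to the Zariski topology unless we say otherwise. An \emph{algebraic group} is a subgroup of $\GL_d(\K)$ that is closed in $\GL_d(\K)$. The closure of a commutative subgroup is a commutative algebraic group.

\medskip\noindent\textbf{Commutative Groups.}
A matrix $x$ is \emph{semisimple} if it is diagonalisable, and \emph{unipotent} if $(x-\Id)^d=0$. In the latter case, put $\log x=\sum_{k=1}^{d-1}(-1)^{k+1}(x-\Id)^k/k$.

\begin{fact}[{\cite[\S\S15.3, 15.5, 16.2]{Hum}, \cite[\S7.3]{Bor}}]\label{fact:structure}
A commutative algebraic group $G\le\GL_d(\K)$ is a direct product of algebraic subgroups
\[
G=U\times T\times F,
\]
where $U$ is the set of unipotent elements, $T\cong(\K^\times)^t$, $F$ is finite, and the elements of $T\times F$ are semisimple. The map $\log$ is an isomorphism of algebraic groups from $U$ onto a linear space of matrices under addition. A closed subgroup that contains $ur$, with $u\in U$ and $r\in T\times F$, contains both $u$ and $r$ (Jordan decomposition).
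\end{fact}

In particular, $G$ has $|F|$ irreducible components, and each element of $U\times T$ has an $n$th root in $U\times T$ for every $n\ge1$.

\medskip\noindent\textbf{Components and Closures.}

\begin{fact}[B\'ezout's inequality {\cite[Proposition~2.3]{HS}}]\label{fact:bezout}
The zero set in $\K^n$ of any number of polynomials of degree at most $b$ has at most $b^n$ irreducible components. Hence so does each of its open subsets.
\end{fact}

\begin{fact}[{\cite[AG, Corollary~10.2]{Bor}, \cite[I.10, Corollary~1]{Mum}}]\label{fact:euclid}
An orbit of an algebraic group is constructible, and so its Zariski and Euclidean closures are equal.
\end{fact}

Fact~\ref{fact:euclid} is usually stated over $\mathbb C$. It passes to $\K$ because $\mathbb R$ and $\K\cap\mathbb R$ satisfy the same first-order sentences with parameters in $\K\cap\mathbb R$.

\medskip\noindent\textbf{The Theory of the Reals.}

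\begin{fact}[{\cite[Theorem~1.1]{Ren}; see also \cite[Remark~13.10]{BPR}}]\label{fact:reals}
Consider prenex sentences with a fixed number of quantifier blocks and $n$ variables. Suppose that the quantifier-free part is a Boolean formula of size $S$ in sign conditions on integer polynomials of degree at most $D\ge2$, with coefficients of at most $\ell$ bits. Truth over $\K\cap\mathbb R$ is decidable in time $\ell^{O(1)}(SD)^{n^{O(1)}}$, and in work space $(n+\log(SD\ell))^{O(1)}$.
\end{fact}

The space bound follows from the parallel time bound in~\cite{Ren} by the usual simulation.

\section{Generating Commutative Groups}\label{sec:gen}

\begin{lemma}\label{lem:test}
Let $s\ge1$, and let $G=U\times T\times F$ be a commutative algebraic group with at most $N$ irreducible components. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is $s$-generated.
\item[(ii)] $\dim\log U\le s$, and $F$ is generated by $s$ elements.
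\item[(iii)] Both of the following hold.
\begin{enumerate}
\item[(U)] Any $s+1$ unipotent elements of $G$ have linearly dependent logarithms.
\item[(P)] There are $g_1,\dots,g_s\in G$ such that, for every $n\in\{1,\dots,N\}$, each $x\in G$ has the form $g_1^{a_1}\cdots g_s^{a_s}y^n$ with $y\in G$ and $0\le a_i<N$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=|F|$, so that $q\le N$.

(i)$\Rightarrow$(ii). The projections of $G$ onto $\log U$ and onto $F$ send dense subgroups to dense subgroups. So the images of $s$ topological generators span $\log U$ and generate $F$.

(ii)$\Rightarrow$(i). Choose $u_1,\dots,u_s\in U$ whose logarithms span $\log U$, and generators $f_1,\dots,f_s$ of $F$. Let $\pi=(2,3,5,\dots)\in T$ have the first $t$ primes as coordinates. Let $H$ be the closure of the group generated by the $s$ elements $u_i\pi f_i$. By Jordan decomposition, $H$ contains each $u_i$ and each $\pi f_i$.

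The integer combinations of the $\log u_i$ are dense in their linear span, so $U\subseteq H$. Next, $H$ contains $(\pi f_1)^q=\pi^q$, and the powers of $\pi^q$ are dense in $T$. Indeed, a nonzero polynomial $\sum_\alpha c_\alpha X^\alpha$ takes the value $\sum_\alpha c_\alpha(\pi^{q\alpha})^k$ at $\pi^{qk}$. The numbers $\pi^{q\alpha}$ are distinct by unique factorisation, so by Vandermonde this value is nonzero for some $k$. Thus $T\subseteq H$. It follows that each $f_i$ lies in $H$, and $H=G$.

(ii)$\Leftrightarrow$(iii). Condition (U) says that $\dim\log U\le s$. If $g_1,\dots,g_s$ generate $F$, then each $x\in G$ is $g_1^{a_1}\cdots g_s^{a_s}w$ with $0\le a_i<q$ and $w\in U\times T$. As $w$ is an $n$th power for every $n$, condition (P) holds. Conversely, apply (P) with $n=q$. Every $y^q$ projects to the identity of $F$, so the projections of the $g_i$ generate $F$.
\end{proof}

\begin{corollary}\label{cor:cap}
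Every commutative algebraic subgroup of $\GL_d(\K)$ is $d^2$-generated.
\end{corollary}

\begin{proof}
We check (ii). Clearly $\dim\log U\le d^2$. The finite commutative group $F$ is diagonalisable, so it embeds in $(\mathbb Z/|F|\mathbb Z)^d$ and is generated by $d$ elements.
\end{proof}

\section{Orbit-Closure Determination}\label{sec:orbit}

\subsection{Recovering the Group from the Variety}

Fix the variety $Z\subseteq\K^d$, and recall the set $G(L,v)$ from~\eqref{eq:slice}.

\begin{lemma}\label{lem:slice}
Suppose that $Z=\overline{\langle M_1,\dots,M_s\rangle v}$, where the $M_i\in\GL_d(\K)$ commute. Then there is an affine subspace $L\subseteq\K^{d\times d}$ such that $G=G(L,v)$ is an $s$-generated commutative algebraic group and $Z=\overline{Gv}$.
\end{lemma}

\begin{proof}
Let $W$ be the linear span of the orbit, and let $W'$ be a complement of $W$ in $\K^d$. The $M_i$ preserve $W$. Redefine them to be the identity on $W'$, keeping their action on $W$. They remain invertible, they still commute, and the orbit is unchanged. Let $\Gamma$ be the group they generate, and let $L$ be the affine hull of $\Gamma$ in $\K^{d\times d}$. Every element of $L$ commutes with $\Gamma$ and fixes $W'$ pointwise, since these are affine conditions that hold on $\Gamma$.

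The map $\varphi(x)=xv$ is injective on $L$. For if $xv=yv$ with $x,y\in L$, then
\[
x(\gamma v)=\gamma xv=\gamma yv=y(\gamma v)\qquad\text{for all }\gamma\in\Gamma,
\]
so $x$ and $y$ agree on $W$ as well as on $W'$.

An injective affine map is a homeomorphism onto a closed set. Hence $Z=\overline{\varphi(\Gamma)}=\varphi(Y)$, where $Y\subseteq L$ is the closure of $\Gamma$ in $\K^{d\times d}$. By injectivity, $Y=\{x\in L:xv\in Z\}$. So $G(L,v)=Y\cap\GL_d(\K)$ is the closure of $\Gamma$ in $\GL_d(\K)$, an $s$-generated commutative algebraic group. Finally, $\Gamma v\subseteq Gv\subseteq Z$ gives $Z=\overline{Gv}$.
\end{proof}

\subsection{The Decision Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s=0$ the question is whether $Z$ is a single point, which Fact~\ref{fact:reals} decides directly. By Corollary~\ref{cor:cap} we may therefore assume that $1\le s\le d^2$. Put $N=b^{d^2}$.

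Represent an affine subspace $L\subseteq\K^{d\times d}$ by the coefficients of $d^2$ affine equations, and write $G=G(L,v)$. Then ``$x\in G$'' is the quantifier-free formula
\[
x\in L\ \wedge\ \det x\ne0\ \wedge\ P_1(xv)=\dots=P_m(xv)=0 .
\]
For every $L$ and $v$, the equations here have degree at most $b$ in $x$. So $G$ is closed in $\GL_d(\K)$ and, by Fact~\ref{fact:bezout}, has at most $N$ irreducible components.

The procedure answers ``yes'' exactly when there exist $L$, $v$ and $g_1,\dots,g_s\in G$ such that:
\begin{enumerate}
\item[(1)] $\Id\in G$, and for all $x,y\in G$ we have $xy=yx$ and $xw=y$ for some $w\in G$;
\item[(2)] for all $z\in Z$ and $\varepsilon>0$ there is $x\in G$ with $\|z-xv\|^2<\varepsilon$;
\item[(3)] for all unipotent $x_0,\dots,x_s\in G$ there is $(c_0,\dots,c_s)\ne0$ with $\sum_i c_i\log x_i=0$;
\item[(4)] for all $x\in G$ and $\nu\in\{1,\dots,N\}$ there is $y\in G$ with
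\[
\bigvee_{n=1}^{N}\ \ \bigvee_{0\le a_1,\dots,a_s<N}\bigl(\nu=n\ \wedge\ x=g_1^{a_1}\cdots g_s^{a_s}y^n\bigr).
\]
\end{enumerate}

\emph{Correctness.} Condition (1) says that $G$ is a commutative group. Given this, and since $Gv\subseteq Z$ by definition, Fact~\ref{fact:euclid} shows that (2) says $\overline{Gv}=Z$. By Lemma~\ref{lem:test}, suitable $g_i$ satisfying (3) and (4) exist exactly when $G$ is $s$-generated. So the answer is ``yes'' if and only if some $G(L,v)$ is an $s$-generated commutative algebraic group with $\overline{G(L,v)v}=Z$. By Lemma~\ref{lem:slice}, this holds if and only if the instance is positive.

\emph{Complexity.} Split each variable into real and imaginary parts and clear denominators. Each of (1)--(4) has the form $\forall^*\exists^*$. So the whole is one $\exists^*\forall^*\exists^*$-sentence over $\K\cap\mathbb R$, with $O(d^4)$ variables. It has $(m+N^{s+1})\poly(d)=m\,b^{\poly(d)}$ atoms. Its polynomials have degree $b^{O(d^2)}$, and hence $b^{\poly(d)}$ monomials, with coefficients of $\tau\,b^{\poly(d)}$ bits.

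To write down the sentence, expand its sums and products along balanced binary trees. These have depth $\poly(d)\log b$, and each node adds or multiplies polynomials, or matrices of polynomials, of the size just described. This can be done in time $\tau^{O(1)}m\,b^{\poly(d)}$. Recomputing bits on demand, it can be done in space $(d+\log(bm\tau))^{O(1)}$. Fact~\ref{fact:reals} now gives both bounds.
\end{proof}

\begin{example}
Take $Z=\{z\in\K^3:z_1^2=z_2^2=z_3^2\}$, an example from~\cite{AKSVW}, and $v=(1,1,1)^{\mathsf T}$. If $L$ is the space of diagonal matrices, then $G(L,v)\cong\K^\times\times(\mathbb Z/2\mathbb Z)^2$. For $s=1$, condition (4) fails at $\nu=2$. Now let $L$ consist of the matrices
\[
x(p,q,r)=\begin{pmatrix}p&-q&0\\ q&p&0\\ 0&0&r\end{pmatrix}.
\]
The condition $xv\in Z$ becomes $pq=0$ and $p^2+q^2=r^2$. So $G(L,v)$ consists of the nonzero multiples of the powers of $R=x(0,1,1)$, and is isomorphic to $\K^\times\times\mathbb Z/4\mathbb Z$. Conditions (1)--(4) hold with $s=1$ and $g_1=R$. The proof of Lemma~\ref{lem:test} yields the topological generator $2R$, the matrix given in~\cite{AKSVW}.
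\hfill$\blacktriangleleft$
\end{example}

The same sentence also gives the other complexity bounds in Sections~3 and~4 of~\cite{AKSVW}.

\begin{corollary}
The bounds of Theorem~\ref{thm:main} hold for commutative group determination. They also hold for both problems when the generators are required to be semisimple.
\end{corollary}

\begin{proof}
For group determination, let $G$ be the input set, which has at most $b^{d^2}$ components, and omit $L$, $v$ and (2). (If $s=0$, test whether $G=\{\Id\}$.)

For semisimple generators, replace (3) by the condition that $\Id$ is the only unipotent element of $G$. This condition makes every element of $G$ semisimple, by Fact~\ref{fact:structure}. Conversely, commuting semisimple matrices are simultaneously diagonalisable, so the closure of the group they generate satisfies the condition. The redefinition of the $M_i$ in Lemma~\ref{lem:slice} preserves semisimplicity.
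\end{proof}

\end{document}
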